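# A short proof that Anosov foliations have distinct universal circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckminster and Taylor proved that four natural universal circles of a non-ℝ-covered Anosov foliation are distinct, and that the Calegari–Dunfield actions are not conjugate to the action on the boundary of the orbit space. We give a short proof. It rests on one local fact: in suitable periodic leaves, a leftmost or rightmost section cannot arrive at the common backward endpoint of the orbits.

## 1. Introduction

Let $M$ be a closed, oriented, atoroidal 3-manifold and $G=\pi_1(M)$. Let $\varphi$ be a topological Anosov flow on $M$ with orientable weak foliations $W^s,W^u$ and orbit space $\mathcal O$. The foliation $W^u$ has four natural universal circles:

- the leftmost and rightmost circles $C^\ell,C^r$ of Thurston and Calegari–Dunfield [CD];
- the circles $\partial\mathcal O^+,\partial\mathcal O^-$, obtained by tilting $W^u$ in either direction and applying Landry–Minsky–Taylor [LMT]. Both have underlying action $G\curvearrowright\partial\mathcal O$.

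We prove the three main theorems of Buckminster and Taylor [BT], the first in the strong form of [BT, Theorem 7.1]. Definitions are recalled in §2.

**Theorem A.** *If $\varphi$ is not ℝ-covered, then $C^\ell$, $C^r$, $\partial\mathcal O^+$ and $\partial\mathcal O^-$ are pairwise nonisomorphic. Moreover, for either sign, no two of $C^\ell$, $C^r$, $\partial\mathcal O^\pm$ are covered by a common universal circle.*

**Theorem B.** *If $\varphi$ is not ℝ-covered, then neither $G\curvearrowright C^\ell$ nor $G\curvearrowright C^r$ is conjugate to $G\curvearrowright\partial\mathcal O$.*

Let $E\to L$ be the circle bundle at infinity of $W^u$. Let $\theta(\lambda)\in\partial_\infty\lambda$ be the common backward endpoint of the orbits in a leaf $\lambda\in L$.

**Theorem C.** *The section $\theta$ is continuous, and sending each orbit to its forward endpoint defines an equivariant homeomorphism $\Phi:\mathcal O\to E\smallsetminus\theta(L)$.*

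### Previous work and what is new

The only earlier proof I know is that of [BT]. The sequel [Bu] quotes Theorems B and C and builds on them. The contribution here is a simpler proof, with three main changes.

1. To obtain crossing sections, [BT] uses two-sided branching and arranges translates of four branching leaves. Nonconjugacy needs a separate argument. Here both come from Proposition 5, whose core is the intermediate value theorem.
2. For nonconjugacy, [BT] proves that iterates of special sections converge over the whole leaf space. This needs a properness lemma and the rule for turning corners at branching leaves. We instead show that three arcs of a circle cannot be disjoint. The values prescribed by the corner rule are never used.
3. To distinguish $\partial\mathcal O^+$ from $\partial\mathcal O^-$, [BT] describes all their sections by chains of stable leaves and uses the finiteness of such chains. We observe that an isomorphism would reverse orientation.

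Several ideas are taken from [BT]: the map $\Phi$, the descriptions of markers and shadows, the crossing criterion, the choice of periodic points, and the use of short stable leaves as barriers. We prove what we need of them, and assume no result of [BT]. Their longer argument gives additional information, such as the sink–source dynamics of certain elements on $C^\ell$, which we do not need or reprove.

## 2. Definitions and background

### The flow

We use three known results, all also used in [BT].

**(F1) Models.** The flow is transitive [Mo], hence orbit equivalent to a smooth Anosov flow [Sh]. It is also orbit equivalent to a flow *adapted to $W^u$* [BFP, Corollary 5.23]. This means that there is a continuous leafwise hyperbolic metric for which the orbits in each lifted unstable leaf $\lambda$ are the geodesics issuing from one ideal point $\theta(\lambda)$. Likewise there is a model adapted to $W^s$. As in [BT], we work in the model adapted to $W^u$ unless we say otherwise.

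**(F2) The orbit space** [Ba, Fe1, Fe3]. The space $\mathcal O=\widetilde M/\widetilde\varphi$ is a plane with two transverse foliations by properly embedded lines, and $G$ preserves their orientations. In a product box we draw unstable leaves horizontally and stable leaves vertically. Write $s(p)$ for the stable leaf through $p$.

The unstable leaf space $L$ is an oriented, simply connected, possibly non-Hausdorff 1-manifold. In particular, two intervals in $L$ have connected intersection. We use the same letter for an unstable leaf in $\widetilde M$, in $\mathcal O$ and in $L$. Each stable leaf $s\subset\mathcal O$ projects homeomorphically onto an open interval $I_s\subset L$.

The plane compactifies equivariantly to a disc with boundary $\partial\mathcal O$, on which each leaf has two endpoints. We write $s^+,s^-$ for the positive and negative endpoints of $s$. *Distinct leaves that cross each other, or cross a common leaf, share no endpoint.* (Otherwise uncountably many rays would be trapped and end at one point, contrary to [Bo, Theorem 2].) In particular, crossing leaves have linked endpoints.

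**(F3) Good points** [BFM, Lemma 2.30 and Proposition 3.7]. Call $p\in\mathcal O$ *good* if some $g\in G$ has the following properties:

- $p$ is its only fixed point in $\mathcal O$;
- its fixed points in $\partial\mathcal O$ are the four endpoints of the leaves through $p$, and these are alternately sinks and sources.

If $\varphi$ is not ℝ-covered, good points are dense. We call the four endpoints the *ends of $p$*. An unstable leaf is *good* if it contains a good point.

### Universal circles

The bundle $E=\bigcup_{\lambda\in L}\partial_\infty\lambda$ has the quotient topology for the map $e:UT\widetilde W^u\to E$ that sends a leafwise unit vector to the endpoint of its geodesic ray. Sections are assumed continuous.

Over an interval $K\subset L$ we can write $E|_K=K\times\mathbb R/\mathbb Z$ and lift sections to real functions. We take *left* to mean smaller. Two sections *cross* if, over some interval, they have lifts whose difference takes both signs.

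A *universal circle* is a circle $C$ with a $G$-action and an equivariant family of monotone maps $\pi_\lambda:C\to\partial_\infty\lambda$, with $\pi_\lambda(z)$ jointly continuous in $(z,\lambda)$. Monotone means of degree one with connected fibres. There is a further axiom about incomparable leaves, which we do not need. The *sections of $C$* are the maps $\lambda\mapsto\pi_\lambda(z)$ for $z\in C$.

A *cover* of universal circles is an equivariant monotone map intertwining the maps $\pi_\lambda$. An *isomorphism* is a cover that is a homeomorphism.

Sections of one universal circle never cross, because over an interval the $\pi_\lambda$ lift to a continuous family of nondecreasing maps $\mathbb R\to\mathbb R$. Also, if $D$ covers $C$, every section of $C$ is a section of $D$. This gives the following criterion.

**(X)** *If a section of $C$ crosses a section of $C'$, then $C$ and $C'$ have no common cover. In particular, they are not isomorphic.*

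### The circles $C^\ell$ and $C^r$

We recall the construction of [CD, §6]. As in [BT], fix a sufficiently small $\varepsilon>0$. Consider an embedded strip $[0,1]\times[0,\infty)\to\widetilde M$ whose rays are geodesics in unstable leaves and whose cross-arcs are transversals of size less than $\varepsilon$. The endpoints of the rays form a section over an interval, called a *marker*. Markers do not cross one another [CD, Lemma 6.11].

A section is *admissible* if it crosses no marker. Suppose a compact interval is traversed from one endpoint to the other. An admissible section over it is *leftmost* (*rightmost*) if its lift is least (greatest) among all lifts of admissible sections with the same initial value.

Each $x\in\partial_\infty\mu$ is the base point of an admissible *special section* over $L$, which passes through $x$. Any other leaf is reached from $\mu$ by a finite zigzag of intervals and jumps between nonseparated leaves. The special section is leftmost on the intervals traversed upward and rightmost on those traversed downward. A corner rule prescribes its value after each jump.

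The special sections form a dense subset of the universal circle $C^\ell$, and on this subset $\pi_\lambda$ is evaluation at $\lambda$. Crossing a marker is an open condition, so all sections of $C^\ell$ are admissible. Exchanging left and right gives $C^r$.

### The circles $\partial\mathcal O^\pm$

A lifted leaf $F$ of a foliation transverse to $\varphi$ projects homeomorphically onto its *shadow* $\Omega\subset\mathcal O$. The frontier of $\Omega$ is a union of stable and unstable leaves. By [LMT], $\partial\mathcal O$ is a universal circle for such a foliation. The maps $\pi_F$ are constructed in [LMT, §3] to satisfy the following rules. Let $r$ be a ray of $F\cap\widetilde W^s$ with endpoint $\xi\in\partial_\infty F$.

- If the projection of $r$ ends at $z\in\partial\mathcal O$, then $\pi_F(z)=\xi$.
- If it ends on a frontier leaf, then $\pi_F$ sends to $\xi$ the whole arc of $\partial\mathcal O$ that this leaf cuts off from $\Omega$.

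In the model adapted to $W^s$, let $h_\pm$ move points a signed distance $\pm1$ along the stable horocycles. The tilted foliations $h_\pm(W^u)$ are transverse to $\varphi$, as the formula in §3 shows; compare [Fe2]. Applying [LMT] and identifying $\partial_\infty\lambda$ with $\partial_\infty h_\pm(\lambda)$ defines the universal circles $\partial\mathcal O^\pm$ for $W^u$. We write $\pi^\pm_\lambda$ for their maps.

## 3. The orbit space inside the bundle

**Proof of Theorem C.** Let $X(x)$ be the unit tangent to the orbit at $x\in\widetilde M$. It is the initial direction of the leafwise geodesic from $x$ to $\widetilde\varphi_1(x)$, so it is continuous in $x$. The continuous maps $e\circ(-X)$ and $e\circ X$ descend to $\theta$ and $\Phi$, which are therefore continuous. Both are equivariant.

Each point of $\partial_\infty\lambda\smallsetminus\{\theta(\lambda)\}$ is joined to $\theta(\lambda)$ by exactly one geodesic. Thus $\Phi$ is a bijection onto $E\smallsetminus\theta(L)$. It is open by invariance of domain, applied in charts of $E$. ∎

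From now on we identify $\mathcal O$ with $E\smallsetminus\theta(L)$. Thus $\partial_\infty\lambda=\lambda\cup\{\theta(\lambda)\}$, and a stable leaf $s$ is a section over $I_s$. Extend it to all of $L$ by
$$
\hat s(\lambda)=\begin{cases}s\cap\lambda,&\lambda\in I_s,\\ \theta(\lambda),&\lambda\notin I_s.\end{cases}
$$
This extension is continuous. Indeed, suppose $\lambda_n\in I_s$ converge to $\lambda\notin I_s$. Since $s$ is closed in $\mathcal O$, the points $s\cap\lambda_n$ cannot accumulate on the line $\lambda$. By compactness of the fibre they converge to $\theta(\lambda)$.

**Lemma 1.** *A section over an interval $K$ is admissible if and only if it runs locally along a stable leaf wherever it lies in $\mathcal O$. In particular, $\theta$ and all the $\hat s$ are admissible. An admissible section that meets a stable leaf $s$ agrees with $s$ over all of $K\cap I_s$.*

*Proof.* Orbit equivalences of $M$ are uniformly continuous, so the two estimates below may be made in the smooth model.

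Short strong stable arcs stay uniformly short under the forward flow, and their forward orbits are geodesic rays in the adapted model. So each point of $\mathcal O$ has a product neighbourhood whose vertical segments are markers. In such a box, a section whose horizontal coordinate is nonconstant crosses a vertical segment. This proves the "only if" direction. It also proves the last assertion, since the set of agreement is open and closed in the interval $K\cap I_s$.

Next, no marker meets $\theta$. Otherwise one of its rays is the backward orbit of a point $x$, and this orbit stays close to an unstable leaf $\mu$ not containing $x$. As $\varepsilon$ is small, local product structure shows that $\mu$ meets the strong stable arc of radius 1 about $\widetilde\varphi_{-t}(x)$, for every $t\ge0$. Flowing forward by $t$ gives $d(x,\mu)\le A\exp(-ct)$ for constants $A,c>0$. Since $\mu$ is closed, $x\in\mu$, a contradiction.

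Markers therefore lie in $\mathcal O$. They are admissible, so each lies in a single stable leaf. A section satisfying the stated condition thus either misses a given marker or agrees with it on their common domain. Hence it is admissible. ∎

**Lemma 2.** *If $\lambda\in I_s$, then $\pi^\pm_\lambda(s^\pm)=s\cap\lambda$ and $\pi^\pm_\lambda(s^\mp)=\theta(\lambda)$.*

*Proof.* In the model adapted to $W^s$, view the leaf of $\widetilde W^s$ over $s$ as the upper half-plane, with upward vertical orbits. The coordinate $x$ parametrizes $s$ positively, and
$$h_\pm(x,y)=(x\pm y,\,y).$$
So the image under $h_\pm$ of the orbit $q=s\cap\lambda$ projects onto the open ray of $s$ from $q$ to $s^\pm$. Its forward end goes to $s^\pm$ and its backward end goes to $q$.

This holds for every $q\in\lambda$. Hence $\lambda$ is a frontier leaf of the shadow of $h_\pm(\lambda)$, and it cuts $s^\mp$ off from that shadow. The two rules for $\pi_F$ give the two formulas. ∎

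## 4. Extremal sections avoid $\theta$ at good leaves

In this section $p$ is a good point and $\lambda$ is its unstable leaf.

**Lemma 3.** *For every $\mu\in I_{s(p)}\smallsetminus\{\lambda\}$, each half of $\lambda\smallsetminus\{p\}$ meets a stable leaf that misses $\mu$.*

*Proof.* Take $g$ as in (F3), inverted if necessary so that the endpoints of $\lambda$ are the sinks. Let $z$ be the ideal endpoint of the given half, and let $s$ be a stable leaf crossing that half. Each $g^ns$ crosses the same half.

By (F2), $s$ shares no endpoint with $s(p)$, so both endpoints of $g^ns$ tend to $z$. Again by (F2), $z$ is not an endpoint of $\mu$. For large $n$ the endpoints of $g^ns$ and $\mu$ are therefore unlinked, and these leaves are disjoint. ∎

**Lemma 4.** *Let $K$ be a nondegenerate compact interval traversed towards its endpoint $\lambda$. Let $\sigma$ be an admissible section over $K$ with $\sigma(\lambda)=\theta(\lambda)$. Then*

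*(a) $\sigma$ meets $\theta$ over some other leaf of $K$;*

*(b) $\sigma$ is neither leftmost nor rightmost.*

*Proof.* Choose coordinates with $\theta=0$, and lift $\sigma$ so that $\sigma(\lambda)=0$. Work over $K'=K\cap I_{s(p)}$.

For $s\ne s(p)$, the section $\hat s$ misses $s(p)$. Lift it to the strip that contains $0$ and is bounded by two consecutive lifts of $s(p)$. This lift vanishes exactly off $I_s$. If $s$ crosses $\lambda$, the sign of $\hat s(\lambda)$ records which half of $\lambda\smallsetminus\{p\}$ it crosses. So for each $\mu\in K'\smallsetminus\{\lambda\}$, Lemma 3 gives stable leaves $a,b$ with
$$
\hat a(\mu)=\hat b(\mu)=0,\qquad \hat a(\lambda)<0<\hat b(\lambda).\tag{1}
$$

Suppose $\sigma>0$ on $K'\smallsetminus\{\lambda\}$, and take any $\mu$ and $b$ as in (1). Then $\sigma-\hat b$ is positive at $\mu$ and negative at $\lambda$. Somewhere in between, $\hat b=\sigma>0$, so $\sigma$ meets the stable leaf $b$. Lemma 1 gives $\sigma(\lambda)\in b$, a contradiction. Using $a$ rules out $\sigma<0$ in the same way. Thus $\sigma(\mu)=0$ for some $\mu\in K'\smallsetminus\{\lambda\}$, which proves (a).

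Now apply (1) to this $\mu$. Replace $\sigma$ between $\mu$ and $\lambda$ by $\hat a$ or by $\hat b$. Both resulting sections are admissible by Lemma 1 and have the same initial value as $\sigma$. One ends strictly to the left of $\sigma$ and the other strictly to the right. This proves (b). ∎

**Proposition 5.** *Let $\lambda$ be a good leaf. In either $C^\ell$ or $C^r$, the only special section through $\theta(\lambda)$ is the one based there, and no other base point gives this section. Consequently $\pi_\lambda^{-1}(\theta(\lambda))$ is a single point.*

*Proof.* First, $\lambda$ is separated from every other leaf. Suppose it is nonseparated from $\lambda'\neq\lambda$, and let $s$ be a stable leaf crossing $\lambda'$. Then $I_s$ omits $\lambda$ but contains all nearby leaves on one side of $\lambda$. So $\hat s$ violates Lemma 4(a).

A zigzag from any other leaf to $\lambda$ must therefore end with a nondegenerate interval. A special section based over that other leaf is leftmost or rightmost on this interval, so it misses $\theta(\lambda)$ by Lemma 4(b). A special section based over $\lambda$ passes through $\theta(\lambda)$ only if that is its base point.

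Finally, the fibre $\pi_\lambda^{-1}(\theta(\lambda))$ is connected and contains exactly one point of a dense subset of the circle. So it is a point. ∎

## 5. Proofs of Theorems A and B

Assume that $\varphi$ is not ℝ-covered. By (F3), we can fix three good points $p_1,p_2,p_3$ in one product box, with both coordinates strictly increasing from each point to the next.

**Proof of Theorem A.** Take a stable leaf $s$ and leaves $\lambda_-<\mu<\lambda_+$ in $I_s$, with $\lambda_\pm$ good. Choose coordinates over $I_s$ with $\theta=0$. Let $\sigma^\ell$ and $\sigma^r$ be the special sections of $C^\ell$ and $C^r$ based at $\theta(\mu)$, lifted to vanish at $\mu$. Then
$$
\sigma^\ell(\lambda_+)<0<\sigma^r(\lambda_+),\qquad
\sigma^r(\lambda_-)<0<\sigma^\ell(\lambda_-).
$$
The weak inequalities hold by extremality, since $\theta$ is admissible. They are strict by Proposition 5.

Thus $\sigma^\ell$, $\sigma^r$ and $\theta$ cross pairwise over $I_s$. By Lemma 2, $\theta$ agrees over $I_s$ with a section of $\partial\mathcal O^+$ and with a section of $\partial\mathcal O^-$. Criterion (X) now proves every assertion except $\partial\mathcal O^+\not\cong\partial\mathcal O^-$.

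For that, take three stable leaves crossing an unstable leaf $\lambda$. Their positive endpoints and their negative endpoints have opposite cyclic orders. By Lemma 2, $\pi^+_\lambda$ and $\pi^-_\lambda$ send these respective triples to the same triple of distinct points. So the two maps are monotone for opposite orientations of $\partial\mathcal O$.

An isomorphism $\partial\mathcal O^+\to\partial\mathcal O^-$ would therefore be an orientation-reversing homeomorphism of $\partial\mathcal O$ commuting with $G$. Its two fixed points would form a $G$-invariant pair. The only periodic points of an element as in (F3) are its four fixed points, so this pair would lie among the ends of every good point. But $p_1$ and $p_2$ have no common end, by (F2). ∎

**Proof of Theorem B.** Let $C$ be $C^\ell$ or $C^r$. Let $\lambda_i$ be the unstable leaf of $p_i$, and put
$$J_i=\pi_{\lambda_i}^{-1}(p_i)\subset C.$$
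Each $J_i$ is connected. Sections of $C$ are admissible, so by Lemma 1 the map $\pi_{\lambda_1}$ sends $J_i$ to the point $s(p_i)\cap\lambda_1$. These three points are distinct. Hence *the $J_i$ are pairwise disjoint.*

Suppose the actions are conjugate, and use the conjugacy to identify $C$ with $\partial\mathcal O$. Let $g_i$ be the element associated with $p_i$ in (F3). Its only fixed points in $\partial_\infty\lambda_i$ are $p_i$ and $\theta(\lambda_i)$. By equivariance, each of its fixed points in $C$ lies in $J_i$ or in $\pi_{\lambda_i}^{-1}(\theta(\lambda_i))$. The latter is a single point by Proposition 5. Hence *$J_i$ contains at least three of the four ends of $p_i$.*

The ends of $p_2$ divide the circle into four closed arcs, one for each quadrant at $p_2$. Since $J_2$ is connected and contains three of these ends, it contains two adjacent arcs. In particular, it contains the north-east arc or the south-west arc.

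The upward and rightward rays from $p_3$ cannot cross the leaves through $p_2$, so the north-east arc contains two ends of $p_3$. At least one of them lies in $J_3$. Likewise the south-west arc contains two ends of $p_1$, and so meets $J_1$. Thus $J_2$ meets $J_3$ or $J_1$, a contradiction. ∎
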